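\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{maintheoprime}{Main Theorem'}

\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathscr{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\chiinf}{\chi_{\inf}}
\newcommand{\chiinff}{\chi_{\inf}(f)}
\newcommand{\chiperf}{\chi_{\mathrm{per}}(f)}
\newcommand{\chiof}{\chi_0(f)}

\begin{document}

\title[Asymptotic expansion without the Koebe principle]{Asymptotic expansion of interval maps \\ without the Koebe principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivera-Letelier showed that the asymptotic expansion of a non-degenerate smooth interval map can be read off from its periodic orbits, from its invariant measures, from the preimages of an interval, or from the preimages of a typical point.
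We give a short and self-contained proof of this theorem.
The main step is to iterate an interval until it covers itself, and to compare its length with the multiplier of the resulting periodic point.
The Koebe principle, real bounds, and renormalization are not used.
\end{abstract}

\maketitle

\section{Introduction}
There are many ways to say that a one-dimensional map with critical points is expanding on average.
Several of them were proved equivalent by Nowicki and Sands for $S$-unimodal maps~\cite{NowSan98}, and by Przytycki, Rivera-Letelier, and Smirnov for complex rational maps~\cite{PrzRivSmi03}.
For interval maps with any number of critical points, Rivera-Letelier proved that four natural rates of expansion are equal~\cite[Main Theorem]{Riv20}.
From this he derived the equivalence and the topological invariance of a list of nonuniform hyperbolicity conditions.

This paper contains an elementary proof of Rivera-Letelier's theorem.
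For a topologically exact map it needs only calculus and the monotone convergence theorem.
The assertion about arbitrary maps also needs Birkhoff's theorem and the ergodic decomposition.

\subsection{The rate of expansion}
\label{ss:statement}
Let~$I$ be a compact interval.
A smooth map $f \colon I \to I$ is \emph{non-degenerate} if it is not injective and~$Df$ has finitely many zeros, each of finite order.
It is \emph{topologically exact} if each nonempty open subset of~$I$ is mapped onto~$I$ by some iterate.
The Lyapunov exponents of a periodic point~$p$ of period~$n$ and of an invariant Borel probability measure~$\nu$ are
$$ \chi_p(f) := \frac{1}{n} \ln |Df^n(p)|
\quad \text{and} \quad
\chi_\nu(f) := \int \ln |Df| \dd \nu, $$
the value~$-\infty$ being allowed.
The point~$p$ is \emph{hyperbolic repelling} if~$\chi_p(f) > 0$, and \emph{neutral} if~$\chi_p(f) = 0$.
Put
\begin{align*}
\chiinff & := \inf \{ \chi_\nu(f) : \nu \text{ invariant probability measure} \}, \\
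\chiof & := \inf \{ \chi_p(f) : p \text{ periodic point} \}, \\
\chiperf & := \inf \{ \chi_p(f) : p \text{ hyperbolic repelling periodic point} \}.
\end{align*}
Every periodic orbit carries an invariant measure, so $\chiinff \le \chiof \le \chiperf$.

\begin{maintheo}
Let~$f \colon I \to I$ be a non-degenerate smooth map.
\begin{enumerate}
\item[1.]
We have~$\chiinff = \chiof$.
In particular, $\chiinff = \chiperf$ if all the periodic points of~$f$ are hyperbolic repelling.
\item[2.]
Suppose~$f$ is topologically exact.
Then~$\chiinff = \chiperf$, and every interval~$J \subsetneq I$ of positive length satisfies
\begin{equation}
\label{e:components}
\lim_{n \to + \infty} \frac{1}{n} \ln \max \{ |W| : W \text{ component of } f^{-n}(J) \} = - \chiinff.
\end{equation}
Furthermore, every~$x_0$ in~$I$ satisfies
\begin{equation}
\label{e:preimages}
\limsup_{n \to + \infty} \frac{1}{n} \ln \min \{ |Df^n(x)| : x \in f^{-n}(x_0) \} \le \chiinff,
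\end{equation}
and for~$x_0$ outside a set of Hausdorff dimension zero the sequence in~\eqref{e:preimages} converges to~$\chiinff$.
\end{enumerate}
\end{maintheo}

In~\cite{Riv20} the limit~\eqref{e:components} is stated for small intervals.
The only other difference is that the equality~$\chiinff = \chiperf$ is stated there for all non-degenerate smooth maps, and in that generality it needs a correction.
For example, the map
\begin{equation}
\label{e:example}
f(x) = x + \tfrac{1}{2} x^2 (1 - x^2)
\quad \text{on} \quad
\left[ -1, \tfrac{3}{2} \right]
\end{equation}
takes its values in~$[-1, 1]$ and is increasing on this last interval.
Its only periodic points are the fixed points~$-1$, $0$, and~$1$, of multipliers~$2$, $1$, and~$0$.
So $\chiperf = \ln 2$ and~$\chiinff = - \infty$.
Item~1 gives the equality in every case in which it is true: it can only fail because a periodic orbit that is not hyperbolic repelling has exponent less than~$\chiperf$.

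\subsection{Notes and references}
The proof in~\cite{Riv20} follows the plan of~\cite{PrzRivSmi03}.
It takes from that paper a point all of whose backward orbits are expanding.
It then estimates the preimages of an interval by cutting them into a chain of ``children,'' to which the Koebe principle of van Strien and Vargas~\cite{vStVar04} is applied.
Invariant measures are treated through the nonnegativity of Lyapunov exponents~\cite{Prz93} and a distortion estimate along typical orbits, and maps that are not exact through \emph{a priori} bounds and a decomposition into exact pieces.
The only other proof we know of is the variant in~\cite[Theorem~C]{PrzRiv19}, which gives a qualitative statement and also relies on Koebe distortion bounds.
None of these steps is needed here.

Several of our ingredients have earlier sources.
Lemma~\ref{l:weight} rests on the principle that one can afford to lose a constant factor at each of the rare visits of an orbit to the critical region.
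This is familiar from Przytycki's telescope lemma~\cite{Prz90}, see~\cite{GelPrzRam16} for interval maps.
The closest statement is~\cite[Lemma~3.3(2)]{Riv20}, where an inequality like~\eqref{e:telescope} is obtained from the Koebe principle, for the end points of a component of the preimage of an interval.
What we add is that it holds at every point, for elementary reasons, and can therefore be used at a periodic point.
Lemma~\ref{l:slow} is a form of the specification property, which Blokh proved for mixing interval maps~\cite[\S8]{Blo95}.
Discarding the points that are approached exponentially fast by critical orbits is an idea from~\cite{PrzRivSmi03}.

Item~1 can also be deduced from Blokh's theorem that ergodic measures are limits of periodic ones~\cite[\S10]{Blo95}.
That theorem depends on his spectral decomposition, so we give a direct argument.
It measures intervals with the invariant measure, as is done for example in~\cite{Taz23}.
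Its second case is the classical proof that recurrent points are limits of periodic points, a result of Sharkovskii and of Coven and Hedlund~\cite{CovHed80}; see~\cite[\S1.1]{Blo95}.

\subsection{Strategy and organization}
Suppose~$f$ is topologically exact, and iterate an interval~$W$ until the first time~$m$ at which it reaches a fixed small length.
A bounded number of steps later it covers~$I$, so~$W$ contains a periodic point~$p$ of period about~$m$.
Until time~$m$ the images of~$W$ are short, so they grow at least as fast as the derivative at~$p$, up to a factor~$Ce^{\eps m}$.
Hence~$|W|$ is at most about~$e^{-m \chi_p(f)}$.
It does not matter whether~$W$ is folded on the way, so the failure of~$f$ to be open, which is the main obstacle in~\cite{Riv20}, plays no role.

After fixing conventions in~\S\ref{s:preliminaries}, we carry out this argument in~\S\ref{s:shrinking}.
Item~2 of the Main Theorem is proved in~\S\ref{s:exact}, and item~1, independently, in~\S\ref{s:general}.
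Appendix~\ref{s:Julia}, on which nothing else depends, adapts the proof to the version for Julia sets in~\cite[\S4]{Riv20}.

\section{Preliminaries}
\label{s:preliminaries}
Intervals are understood to have positive length, and balls, interiors, and boundaries are taken relative to~$I$.
Until the end of~\S\ref{s:general}, $f \colon I \to I$ is a non-degenerate smooth map.
We write~$\Crit(f)$ for the set of zeros of~$Df$, and put $M := \max \{ 1, \sup_I |Df| \}$.

\subsection{Regularity}
\label{ss:regularity}
If~$h$ is an iterate of~$f$ and~$z$ is in~$I$, then there is~$\ell \ge 1$ such that for~$x$ near~$z$,
\begin{equation}
\label{e:power law}
|Dh(x)| \asymp |x - z|^{\ell - 1}
\quad \text{and} \quad
|h(x) - h(z)| \asymp |x - z|^{\ell}.
\end{equation}
Here~$\asymp$ means equality up to a factor bounded away from~$0$ and~$\infty$.
Of the smoothness of~$f$ we only use that~$f$ is of class~$C^1$ and satisfies~\eqref{e:power law}, and, in Lemma~\ref{l:neutral} alone, that it is of class~$C^2$ outside~$\Crit(f)$.

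\subsection{Covering}
Let~$V$ and~$V'$ be compact intervals with~$f^n(V) \supset V'$.
By the intermediate value theorem, $f^n$ maps some compact subinterval of~$V$ onto~$V'$, and if~$V' = V$, then~$f^n$ has a fixed point in~$V$.
Consequently, every closed chain of such coverings is followed by a periodic orbit.

Suppose~$f$ is topologically exact.
Then~$f(I) = I$, and no iterate of~$f$ maps an interval other than~$I$ into itself.
So~$\chiof \ge 0$, and in particular no critical point is periodic.
Moreover, for each~$\delta > 0$ there is an integer~$N(\delta) \ge 1$ such that for every interval~$T$,
\begin{equation}
\label{e:covering}
|T| \ge \delta \ \text{ and } \ n \ge N(\delta)
\quad \Longrightarrow \quad
f^n(T) = I.
\end{equation}
To see this, cut~$I$ into finitely many intervals of length less than~$\delta/2$, and note that~$T$ contains one of them.

\section{Exponential shrinking}
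\label{s:shrinking}
This section is devoted to the following estimate, which is the heart of the Main Theorem.

\begin{prop}
\label{p:shrinking}
Suppose~$f$ is topologically exact, and let~$\chi < \chiof$.
Then there is~$C > 0$ such that for every~$n \ge 1$, every interval~$W$ with~$f^n(W) \neq I$ satisfies~$|W| \le C e^{-n \chi}$.
\end{prop}

We first compare lengths and derivatives over a single iterate.
Property~(c) below is only used in~\S\ref{s:exact}.

\begin{lemm}
\label{l:weight}
Suppose no critical point of~$f$ is periodic, and let~$\eps > 0$.
Then there are~$\delta$ in~$(0, |I|)$, $C_0 > 0$, and a function~$w \colon I \to [1, + \infty)$, such that for every~$x$ in~$I$:
\begin{enumerate}
\item[(a)]
$w(x) w(f(x)) \cdots w(f^{n - 1}(x)) \le C_0 e^{\eps n}$ for every~$n \ge 0$;
\item[(b)]
$|Df(x)| \, |T| \le w(x) |f(T)|$ for every interval~$T \ni x$ with~$|T| \le \delta$;
\item[(c)]
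$|f(y) - f(x)| \le w(x) |Df(x)| \, |y - x|$ if $|y - x| \le \min \{ \delta, \dist(x, \Crit(f)) \}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Fix~$r_0 > 0$ such that~$|Df(x)| \asymp |x - c|^{\ell - 1}$ on~$B(c, 2r_0)$ for each critical point~$c$, with~$\ell$ depending on~$c$.
For~$x$ in~$B(c, r_0)$ and~$\delta \le r_0$, both~(b) and~(c) hold with~$w(x)$ replaced by a constant~$K \ge 1$ that only depends on~$f$.
Indeed, in~(c) all the points between~$x$ and~$y$ are within~$2|x - c|$ of~$c$.
In~(b), the end point of~$T$ farthest from~$c$ is at a distance $R \ge \max \{ |x - c|, |T|/2 \}$ from it.
The quarter of~$T$ adjacent to that end point stays at distance at least~$R/2$ from~$c$, so on this quarter~$f$ is monotone and~$|Df|$ is at least a constant times~$|Df(x)|$.

Put~$s := \# \Crit(f)$, and take an integer~$L \ge 1$ with~$K^{s/L} \le e^{\eps/2}$.
As no critical point is periodic, there is~$r$ in~$(0, r_0)$ such that for each critical point~$c$, any two visits of an orbit to~$B(c, r)$ are more than~$L$ steps apart.
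Define~$w := K$ on~$U := B(\Crit(f), r)$, and~$w := e^{\eps/2}$ elsewhere.
In~$n$ consecutive steps an orbit visits~$U$ at most~$s(n/L + 1)$ times, which gives~(a) with~$C_0 = K^s$.
Finally, $\ln |Df|$ is uniformly continuous outside~$B(\Crit(f), r/2)$.
So if~$\delta < r/2$ is small enough, then~(b) and~(c) hold for~$x$ outside~$U$ by the mean value theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:shrinking}]
We can assume that~$\chi > 0$ and that~$W$ is compact.
Apply Lemma~\ref{l:weight} with~$\eps := \chiof - \chi$, and put~$N := N(\delta)$.
Let~$m \ge 0$ be the least integer with~$|f^m(W)| > \delta$.
Then~$f^{m + N}(W) = I$, so~$m + N > n$ and~$f^{m + N}$ has a fixed point~$p$ in~$W$.
Multiplying the inequalities~(b) for~$x = f^j(p)$ and~$T = f^j(W)$ over~$0 \le j < m$, and using~(a), we get
\begin{equation}
\label{e:telescope}
|Df^m(p)| \, |W| \le C_0 e^{\eps m} |f^m(W)|.
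\end{equation}
Since $e^{(m + N) \chiof} \le |Df^{m + N}(p)| \le M^N |Df^m(p)|$, it follows that
\[ |W| \le C_0 M^N |I| \, e^{-(m + N) \chi} \le C_0 M^N |I| \, e^{-n \chi}. \qedhere \]
\end{proof}

\section{Topologically exact maps}
\label{s:exact}
In this section~$f$ is topologically exact, and we prove item~2 of the Main Theorem.
Two lemmas come first.
One supplies all the bounds in the direction opposite to Proposition~\ref{p:shrinking}, and the other disposes of neutral periodic points.

\begin{lemm}
\label{l:slow}
Let~$\chi > \chiinff$.
For every large~$n$ there is a compact interval~$V$ such that~$f^n(V) = I$ and~$|Df^n| \le e^{n \chi}$ on~$V$.
\end{lemm}
\begin{proof}
Take an invariant probability measure~$\nu$ with~$\chi_\nu(f) < \chi$.
As~$\delta$ decreases to~$0$, the continuous functions
$$ \varphi_\delta(x) := \ln \max \{ |Df(y)| : |y - x| \le \delta \} $$
decrease to~$\ln |Df|$.
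Fix~$\delta$ in~$(0, |I|)$ such that $a := \int \varphi_\delta \dd \nu < \chi$.
Put~$N := N(\delta)$, let~$n > N$, and put~$m := n - N$.
The function $\sum_{j = 0}^{m - 1} \varphi_\delta \circ f^j$ has integral~$ma$, so it is at most~$ma$ at some point~$x$.
Enlarge a compact interval~$V \ni x$ continuously, starting from~$\{ x \}$, until $\max_{0 \le j \le m} |f^j(V)| = \delta$.
Then~$f^n(V) = I$ by~\eqref{e:covering}.
On~$V$ we have~$|Df^n| \le M^N e^{ma}$, and this is at most~$e^{n \chi}$ if~$n$ is large.
\end{proof}

\begin{lemm}
\label{l:neutral}
If~$f$ has a neutral periodic point, then~$\chiperf = 0$.
\end{lemm}
\begin{proof}
Let~$p$ be such a point, and~$g$ an iterate of~$f$ with~$g(p) = p$ and~$Dg(p) = 1$.
Reversing the orientation of~$I$ if necessary, choose an interval~$T = [p, b] \subsetneq I$ on which~$Dg > 0$.
No subinterval of~$T$ is mapped into itself by~$g$, so~$g(x) > x$ on~$(p, b]$.
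Thus~$\phi := (g|_T)^{-1}$ maps~$T$ into itself, and~$b_k := \phi^k(b)$ decreases to~$p$.

Put~$A := [b_1, b_0]$, and let~$h$ be an iterate of~$f$ with~$h(A) \supset T$.
Being piecewise monotone, $h$ maps some interval~$V \subset A$ homeomorphically onto an interval~$[p, b']$.
For large~$k$ the map $(h|_V)^{-1} \circ \phi^k$ sends~$A$ into itself, so it has a fixed point~$z_k$.
Then~$h(z_k) = \phi^k(z_k)$ lies in~$[b_{k + 1}, b_k]$, and~$z_k$ converges to~$z := (h|_V)^{-1}(p)$.
The point~$z_k$ is fixed by~$g^k \circ h$, with a multiplier of absolute value
$$ \lambda_k := |Dh(z_k)| / D\phi^k(z_k). $$
Since~$D\phi(p) = 1$ and~$\phi^j \to p$ uniformly on~$T$, we have $\limsup_k \frac{1}{k} \ln \lambda_k \le 0$.
It is therefore enough to show that~$\lambda_k > 1$ for large~$k$.

The function~$\ln D\phi$ is Lipschitz on~$T$ and~$\sum_j |\phi^j(A)| = |T|$, so the distortion of~$\phi^k$ on~$A$ is bounded independently of~$k$.
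Using~$D\phi(p) = 1$ again, we get
$$ D\phi^k(z_k) = O(b_k - b_{k + 1}) = o(b_{k + 1} - p). $$
On the other hand, $b_{k + 1} - p \le |h(z_k) - h(z)| = O(|Dh(z_k)|)$ by~\eqref{e:power law}.
Hence~$\lambda_k \to + \infty$.
\end{proof}

\begin{proof}[Proof of item~2 of the Main Theorem]
We treat in turn periodic points, preimages of intervals, and preimages of points.

\partn{1}
Let~$\chi > \chiinff$.
The interval~$V$ of Lemma~\ref{l:slow} contains a fixed point of~$f^n$, whose exponent is at most~$\chi$.
This proves~$\chiof = \chiinff$.
If no periodic point is neutral, then~$\chiperf = \chiof$ because~$\chiof \ge 0$.
Otherwise both numbers vanish, by Lemma~\ref{l:neutral}.

\partn{2}
Keep~$\chi$ and~$V$ as in part~1, and fix a compact interval~$J' \subset J$.
Some subinterval of~$V$ is mapped onto~$J'$ by~$f^n$, so~$f^{-n}(J)$ has a component of length at least~$e^{-n \chi} |J'|$.
Together with Proposition~\ref{p:shrinking} and part~1, this proves~\eqref{e:components}.
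Likewise, $V$ meets~$f^{-n}(x_0)$ for every~$x_0$ in~$I$, which proves~\eqref{e:preimages}.

\partn{3}
The set $Q_n := \bigcup_{j = 1}^n f^j(\Crit(f))$ has~$O(n)$ points.
For~$\eps > 0$, let~$E_\eps$ be the set of points that belong to~$B(Q_n, e^{-\eps n})$ for infinitely many~$n$.
It has Hausdorff dimension zero, because~$\sum_n n e^{- t \eps n}$ converges for every~$t > 0$.
The same is then true of $E := \bigcup_{\eps > 0} E_\eps = \bigcup_{k \ge 1} E_{1/k}$.

Fix~$x_0$ outside~$E$ and~$\eps > 0$.
Apply Lemma~\ref{l:weight}, and put~$N := N(\delta)$.
For large~$n$, the ball~$B := B(x_0, e^{-\eps n})$ is disjoint from~$Q_n$ and satisfies~$f^N(B) \neq I$.
By~\eqref{e:covering}, for every~$k \ge 0$ the components of~$f^{-k}(B)$ then have length less than~$\delta$.
Given~$x$ in~$f^{-n}(x_0)$, put
$$ r_j := \dist \big( f^j(x), I \setminus f^{-(n - j)}(B) \big)
\quad \text{for } 0 \le j \le n. $$
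This number is at most the length of the component of~$f^{-(n - j)}(B)$ containing~$f^j(x)$.
So~$r_j \le \delta$, and Proposition~\ref{p:shrinking} gives $r_0 \le C e^{-n(\chiinff - \eps)}$, with~$C$ independent of~$n$ and~$x$.
For~$j < n$ we also have $r_j \le \dist(f^j(x), \Crit(f))$, because~$B$ is disjoint from~$Q_n$.
We can thus apply~(c) to~$f^j(x)$ and a point~$y$ of $I \setminus f^{-(n - j)}(B)$ closest to it.
Since~$f(y)$ is outside~$f^{-(n - j - 1)}(B)$, the result is
$$ r_{j + 1} \le w(f^j(x)) \, |Df(f^j(x))| \, r_j. $$
Multiplying over~$j$ and using~(a), we obtain
$$ e^{-\eps n} \le r_n \le C_0 e^{\eps n} |Df^n(x)| \cdot C e^{-n(\chiinff - \eps)}. $$
So the lower limit of the sequence in~\eqref{e:preimages} is at least~$\chiinff - 3 \eps$.
As~$\eps$ is arbitrary, the sequence converges to~$\chiinff$.
\end{proof}

\section{Arbitrary maps}
\label{s:general}
We now drop topological exactness and prove item~1 of the Main Theorem.
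By the ergodic decomposition, $\chiinff$ is the infimum of the exponents of ergodic measures, and an ergodic measure with an atom is carried by a periodic orbit.
So item~1 is a consequence of the next proposition.
Its lower bound on the period is only needed in the appendix.

\begin{prop}
\label{p:closing}
Let~$\nu$ be an ergodic invariant probability measure without atoms, let~$\chi > \chi_\nu(f)$, and let~$n_0 \ge 1$.
Then~$f$ has a periodic point~$p$ of minimal period greater than~$n_0$ such that~$\chi_p(f) \le \chi$.
\end{prop}
\begin{proof}
Given~$k \ge 2$, cut~$I$ into consecutive compact intervals~$A_1, \ldots, A_k$ of measure~$1/k$.
Call an interval \emph{thin} if it contains none of them; its measure is then at most~$2/k$.
Define a step function by
$$ \psi_k(x) := \ln \sup \{ |Df(y)| : x \text{ and } y \text{ lie in a common thin interval} \}. $$
For $\nu$-almost every~$x$, all the one-sided neighborhoods of~$x$ have positive measure.
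For such~$x$ the thin intervals containing~$x$ shrink to~$x$ as~$k \to + \infty$, so $\psi_k(x) \to \ln |Df(x)|$.
Since~$\psi_k \le \ln M$, Fatou's lemma allows us to fix~$k$ with~$\int \psi_k \dd \nu < \chi$.

By Birkhoff's theorem there are~$n_1 \ge 1$ and, in the interior of each~$A_i$, a nonperiodic point~$x_i$ of the support of~$\nu$, such that $\sum_{j = 0}^{n - 1} \psi_k(f^j(x_i)) \le n \chi$ for all~$n \ge n_1$.
Let~$W_i \subset A_i$ be a compact interval that is a neighborhood of~$x_i$.
Take it so small that it contains no periodic point of period at most~$n_0$, and that~$f^j(W_i)$ is thin for~$0 \le j \le n_1$.
By the definition of~$\psi_k$,
\begin{equation}
\label{e:thin}
|Df^n| \le e^{n \chi} \text{ on } W_i,
\quad \text{if~$n \ge n_1$ and~$W_i, \ldots, f^{n - 1}(W_i)$ are thin.}
\end{equation}

\partn{Case 1}
For each~$i$ there is a first time~$m_i$ at which~$f^{m_i}(W_i)$ is not thin.
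Then~$m_i > n_1$, and $f^{m_i}(W_i) \supset A_{\sigma(i)} \supset W_{\sigma(i)}$ for some index~$\sigma(i)$.
The self-map~$\sigma$ of~$\{1, \ldots, k \}$ has a cycle, which gives a closed chain of coverings.
By~\eqref{e:thin}, a periodic orbit following this chain has exponent at most~$\chi$.

\partn{Case 2}
For some~$i$, all the images of~$W := W_i$ are thin.
By~\eqref{e:thin}, it suffices to find a periodic point in~$W$.
Suppose there is none, so that for each~$n \ge 1$ the sign of~$f^n(x) - x$ is constant on~$W$.
Since~$W$ contains two disjoint intervals of positive measure, by ergodicity there are~$y$, $y'$ in~$W$ and~$n, n' \ge 1$, such that~$f^n(y)$ and~$f^{n'}(y')$ are in~$W$ and
$$ f^n(y) > y, \qquad f^{n'}(y') < y'. $$
If~$f^{jn}(x) > x$ on~$W$, then $f^{(j + 1)n}(y) = f^{jn}(f^n(y)) > f^n(y) > y$.
So, by induction, $f^{jn}(x) > x$ on~$W$ for all~$j \ge 1$.
In the same way~$f^{jn'}(x) < x$ on~$W$ for all~$j \ge 1$.
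For the iterate~$f^{nn'}$ these inequalities contradict each other.
\end{proof}

\appendix
\section{Expansion on the Julia set}
\label{s:Julia}
In~\cite[\S4]{Riv20} the theorem is extended to maps that are only exact on their Julia sets.
Here we explain how the arguments above give this extension.

The \emph{Fatou set} of~$f$ is the largest open set on which the iterates of~$f$ are a normal family, and its complement~$X$ is the \emph{Julia set}.
Let~$\sA$ be the class of non-injective interval maps of class~$C^3$ with non-flat critical points, in the sense of~\cite[\S2.4]{Riv20}, for which~$f^{-1}(X) = X$ and~$X$ has at least two points.
These maps have the regularity required in~\S\ref{ss:regularity}.
Like~\cite{Riv20}, we use in this setting the structure theorem of Martens, de Melo, and van Strien~\cite{MardMevSt92}, \cite[Chapter~IV, Theorems~A and~B]{dMevSt93}:
\emph{for~$f$ in~$\sA$, each Fatou component is eventually mapped into a periodic one, there are finitely many periodic Fatou components, and all periodic points of sufficiently large minimal period are hyperbolic repelling.}
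We write~$\chiinf(f|_X)$ for the infimum of the exponents of the invariant probability measures on~$X$.

\begin{maintheoprime}
Let~$f$ be in~$\sA$.
\begin{enumerate}
\item[1.]
Every ergodic measure~$\nu$ without atoms satisfies~$\chi_\nu(f) \ge \chiperf$.
If~$X$ contains no neutral periodic point, or if~$f|_X$ is topologically exact, then $\chiinf(f|_X) = \chiperf$.
\item[2.]
Suppose~$f|_X$ is topologically exact.
Then there is~$\delta' > 0$ with the following property.
Let~$J$ be an interval with~$|J| \le \delta'$ whose interior meets~$X$.
If~$\chiperf > 0$ and~$X$ is not an interval, suppose also that this interior contains no periodic point of the boundary of a Fatou component.
Then for each~$\chi < \chiperf$ the components of~$f^{-n}(J)$ have length at most~$Ce^{-n \chi}$, with~$C$ independent of~$J$ and~$n$.
Moreover, the conclusions of item~2 of the Main Theorem hold for such~$J$ and for~$x_0$ in~$X$, with~$\chiinf(f|_X)$ in place of~$\chiinff$.
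\end{enumerate}
\end{maintheoprime}

Two provisos here are absent from the statement in~\cite{Riv20}, and neither can be dropped.
The one on neutral points is needed for the map~\eqref{e:example}, whose Julia set is~$\{-1, 0\}$.
That it is not enough for~$J$ to meet~$X$ at an end point is shown by~\cite[Main Lemma]{Riv12}.

\begin{proof}
The first assertion follows from Proposition~\ref{p:closing} with~$n_0$ large.
All hyperbolic repelling periodic points lie in~$X$, and no periodic point of negative exponent does.
This gives item~1 when~$X$ has no neutral periodic point.
From now on~$f|_X$ is topologically exact, so~$X$ has no isolated point and is either an interval or nowhere dense.

\partn{1}
Suppose~$X$ is an interval.
Then~\S\S\ref{s:shrinking}--\ref{s:exact} apply to~$f|_X$, and all that remains is to bound the size of~$f^{-n}(J) \setminus X$ when~$\chiperf > 0$.
The set~$\partial X$ has at most two points and is mapped into itself, so~$f(\partial X)$ consists of periodic points.
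They are hyperbolic repelling by Lemma~\ref{l:neutral}, so the inverse branches along them contract.
In addition, since~$f^{-1}(X) = X$, the preimages of a point close to~$X$ are close to~$X$.
Hence, for small~$\delta'$, each point of $f^{-n}(J) \setminus X$ follows the orbit of some~$a$ in~$\partial X$ up to time~$n$, and lies in the component of $f^{-n}(B(f^n(a), \delta'))$ containing~$a$.
The two sides of~$a$ in this component have comparable lengths, uniformly in~$n$, by bounded distortion along a repelling cycle and by~\eqref{e:power law} for~$f$ at~$a$.
Proposition~\ref{p:shrinking} bounds the side contained in~$X$, and therefore both.

\partn{2}
In the rest of the proof~$X$ is nowhere dense, and~$H$ is its convex hull.
We have~$f(H) \supset H$, and every interval whose interior meets~$X$ has an image containing~$H$.
Given a finite set~$P \subset X$ with~$f(P) \subset P$, call a compact interval~$T$ \emph{anchored} if one of its end points is in~$P$ and is an accumulation point of~$T \cap X$.
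For small~$\eta > 0$, the map~$f$ is injective on each anchored interval of length at most~$\eta$, and so sends it to an anchored interval.
Only finitely many anchored intervals have length~$\eta$, so there is~$N$ such that
\begin{equation}
\label{e:anchored}
T \text{ anchored, } |T| \ge \eta, \text{ and } n \ge N
\quad \Longrightarrow \quad
f^n(T) \supset H.
\end{equation}
This replaces~\eqref{e:covering}.

For a neutral point~$p$ in~$X$, run the proof of Lemma~\ref{l:neutral} with~$T \subsetneq H$ on a side of~$p$ from which~$X$ accumulates.
As~$X \cap T$ is uncountable, $X$ meets the interior of some~$\phi^j(A)$, and hence that of~$A$; so the iterate~$h$ exists.
This completes the proof of item~1.
Next, run the proof of Lemma~\ref{l:slow} with~$\nu$ carried by a periodic orbit~$P \subset X$, with~$x$ in~$P$, with~$\delta = \eta$, and with~$V$ anchored at~$x$.
For each~$\chi > \chiperf$ it gives the conclusion of that lemma with~$f^n(V) \supset H$.
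Since~$J \cap H$ has positive length, the lower bound in~\eqref{e:components} and inequality~\eqref{e:preimages} follow as in~\S\ref{s:exact}.

\partn{3}
Let~$\eps > 0$.
Lemma~\ref{l:weight} remains valid if~(a) is only required for~$x$ in~$X$: in its proof, choose~$r$ so that the balls around periodic critical points miss~$X$.
Let~$\delta$ be given by this lemma, and let~$G_0$ be the union of the periodic Fatou components.
The Fatou set being dense, there is a finite union~$G$ of Fatou components that contains~$G_0$ and~$I \setminus H$, satisfies~$f(G) \subset G$, and is such that the components of~$I \setminus G$ have length at most~$\delta$.
We claim that every component~$W$ of~$f^{-n}(I \setminus G)$ satisfies
\begin{equation}
\label{e:Julia shrinking}
|W| \le C e^{-n(\chiperf - \eps)},
\end{equation}
with~$C$ independent of~$n$ and~$W$.

We can assume~$|W| > 0$ and~$\eps < \chiperf$.
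Take~$P := \partial G$ and~$\eta \le \delta$.
For~$j \le n$ the interval~$f^j(W)$ misses~$G$, so it is contained in~$H$ and has length at most~$\delta$.
An end point of~$W$ that is not an end point of~$I$ is sent to~$P$ by~$f^n$.
Since~$X$ has no isolated point, $f^n(W)$ is anchored.
Let~$m \ge n$ be the least integer with~$|f^m(W)| \ge \eta$.
By~\eqref{e:anchored}, $f^{m + N}$ has a fixed point~$p$ in~$W$.
It is outside~$G_0$, so it is in~$X$ and~$\chi_p(f) \ge \chiperf$.
Now~\eqref{e:telescope} holds, and it yields~\eqref{e:Julia shrinking} as in~\S\ref{s:shrinking}.

\partn{4}
Choose~$k$ such that~$f^k(\partial G_0)$ consists of periodic points.
These are the only points of~$X$ in the compact set~$f^k(\overline{G_0})$.
Take~$\delta' > 0$ less than the distance from this set to the nonperiodic points of~$\partial G_0$.
The upper bound for the components of~$f^{-n}(J)$ is trivial if~$\chiperf = 0$, so suppose~$\chiperf > 0$.
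If~$J$ met~$f^k(G_0)$, then its interior would contain a point of~$\partial G_0$, which would be periodic by the choice of~$\delta'$; this is excluded.
Take~$k'$ with~$f^{k'}(G) \subset f^k(G_0)$.
Then $f^{-n}(J) \subset f^{-(n - k')}(I \setminus G)$ for~$n \ge k'$, and~\eqref{e:Julia shrinking} gives the upper bound.

Finally, add to the set~$E$ of~\S\ref{s:exact} the countably many boundary points of Fatou components.
For~$x_0$ in~$X \setminus E$ and large~$n$, the ball~$B(x_0, e^{-\eps n})$ misses~$G$.
So the components of its preimages have length at most~$\delta$ and obey~\eqref{e:Julia shrinking}.
These are the two bounds used in part~3 of the proof in~\S\ref{s:exact}, the rest of which is unchanged.
\end{proof}

\begin{thebibliography}{MdMvS92}

\bibitem[Blo95]{Blo95}
A.~M. Blokh, \emph{The ``spectral'' decomposition for one-dimensional maps}, Dynamics Reported (N.S.) \textbf{4} (1995), 1--59. arXiv:math/9201290.

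\bibitem[CH80]{CovHed80}
E.~M. Coven and G.~A. Hedlund, \emph{$\bar P = \bar R$ for maps of the interval}, Proc. Amer. Math. Soc. \textbf{79} (1980), 316--318.

\bibitem[dMvS93]{dMevSt93}
W.~de Melo and S.~van Strien, \emph{One-dimensional dynamics}, Springer, Berlin, 1993.

\bibitem[GPR16]{GelPrzRam16}
K.~Gelfert, F.~Przytycki, and M.~Rams, \emph{Lyapunov spectrum for multimodal maps}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 1441--1493. arXiv:1406.4731.

\bibitem[MdMvS92]{MardMevSt92}
M.~Martens, W.~de Melo, and S.~van Strien, \emph{Julia-Fatou-Sullivan theory for real one-dimensional dynamics}, Acta Math. \textbf{168} (1992), 273--318.

\bibitem[NS98]{NowSan98}
T.~Nowicki and D.~Sands, \emph{Non-uniform hyperbolicity and universal bounds for $S$-unimodal maps}, Invent. Math. \textbf{132} (1998), 633--680.

\bibitem[Prz90]{Prz90}
F.~Przytycki, \emph{On the Perron-Frobenius-Ruelle operator for rational maps on the Riemann sphere and for H\"older continuous functions}, Bol. Soc. Brasil. Mat. (N.S.) \textbf{20} (1990), 95--125.

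\bibitem[Prz93]{Prz93}
F.~Przytycki, \emph{Lyapunov characteristic exponents are nonnegative}, Proc. Amer. Math. Soc. \textbf{119} (1993), 309--317.

\bibitem[PRL19]{PrzRiv19}
F.~Przytycki and J.~Rivera-Letelier, \emph{Geometric pressure for multimodal maps of the interval}, Mem. Amer. Math. Soc. \textbf{259} (2019), no.~1246. arXiv:1405.2443.

\bibitem[PRLS03]{PrzRivSmi03}
F.~Przytycki, J.~Rivera-Letelier, and S.~Smirnov, \emph{Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps}, Invent. Math. \textbf{151} (2003), 29--63.

\bibitem[RL12]{Riv12}
J.~Rivera-Letelier, \emph{On the asymptotic expansion of maps with disconnected Julia set}, arXiv:1206.2376.

\bibitem[RL20]{Riv20}
J.~Rivera-Letelier, \emph{Asymptotic expansion of smooth interval maps}, Ast\'erisque \textbf{416} (2020), 33--63. arXiv:1204.3071.

\bibitem[Taz23]{Taz23}
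R.~Tazume, \emph{Density of periodic measures for piecewise monotonic maps}, arXiv:2311.03856.

\bibitem[vSV04]{vStVar04}
S.~van Strien and E.~Vargas, \emph{Real bounds, ergodicity and negative Schwarzian for multimodal maps}, J. Amer. Math. Soc. \textbf{17} (2004), 749--782.

\end{thebibliography}

\end{document}
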